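# Transition to the Bose-glass phase at large dimension and at long-range hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the quantum transition from the magnetically ordered phase to the Bose glass in a $d$-dimensional Heisenberg antiferromagnet with dilute strong bonds in a magnetic field. The relations $\eta=2-d$ and $\beta=\nu d/2$ have been proposed for this transition at all $d>2$. We show that decimation of localized levels is controlled by the small parameter $1/d$. At large $d$ it gives $\nu=1/2$, $z=d$, $-4\le\eta\le0$ and $\beta=\nu(d-1+\eta/2)$. Thus both proposed relations fail, and so does the inequality $\eta\le2-d$ of Fisher et al. The density of states is constant, as predicted, but it does not determine $\eta$. The same method is controlled in every dimension for hopping that decays as $r^{-d-\alpha}$ with small $\alpha$. There the flow is integrable, and $\nu=\sqrt2/\alpha$, $\eta=2-\alpha$, $z=d$.

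## I. Introduction

Interacting bosons in a random potential lose their superfluidity by entering a gapless, compressible insulator, the Bose glass (BG) [1]. Doped quantum magnets in a field realize this transition [2]. Its theory is still unsettled, chiefly because it has no upper critical dimension about which to expand.

The scaling theory of Fisher et al. [1] gives $z=d$, $\phi=\nu d$ and $\eta\le2-d$. Here $z$ is the dynamical exponent, $\eta$ is the anomalous dimension, and $\nu$ and $\phi$ are the exponents of the correlation length and of the Néel temperature. Syromyatnikov and Sizanov [3] argued that the density of states (DOS) is constant at the quantum critical point (QCP). They concluded that

$$\eta=2-d,\qquad \beta=\nu d/2 \tag{1}$$

for $d>2$, where $\beta$ is the order parameter exponent. Ref. [4] rederived Eq. (1) from scaling alone. Simulations at $d=3$ are compatible with it [5].

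Few calculations are available to test such relations. Herbut continued the one-dimensional theory to $d>1$ [6]. The double-$\epsilon$ expansion [7] was recently found not to be self-consistent by Rabahi, Balog and Rançon [8]. Their own richer truncation gives $\eta\simeq-0.42d$, $z\simeq2.22d$ and $\nu\simeq0.70/d$ at large $d$, which, as they note, violates the bound $\nu\ge2/d$ [9]. Tree lattices have been studied in detail [10–12], but they have no Euclidean length scale. A phenomenological $1/d$ expansion has been proposed for the Anderson transition [13].

We study the model of Ref. [3] with spin 1/2,

$$\mathcal H=\sum_{\langle i,j\rangle}J_{ij}\mathbf S_i\mathbf S_j-h\sum_iS_i^z, \tag{2}$$

and show that its QCP is weakly coupled at large $d$. We obtain $\nu=1/2$ and

$$-4\le\eta\le0,\qquad 1-\frac3d\le\frac\beta\phi\le1-\frac1d , \tag{3}$$

whereas Ref. [3] predicts $\eta=2-d$ and $\beta/\phi=1/2$. We also find explicit leading-order exponents for slowly decaying hopping in any dimension.

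The method combines real-space decimation [14] with the counting of rare resonances [15]. The resulting flow is related to the Derrida–Retaux equation [16], from whose theory we borrow the use of moments. The reduction to this flow is an asymptotic renormalization-group calculation, not a mathematical theorem. The bounds on the flow that lead to Eq. (3) are proved.

Section II derives the flow. Section III treats model (2) at large $d$, and Sec. IV treats power-law hopping. Section V is a summary. Two appendixes contain the proof of the bounds and the argument for $z=d$.

## II. Disordered antiferromagnet near QCP

### A. Qualitative picture and assumptions

Let $J_{ij}=J$ except on a small fraction of bonds, whose couplings are larger and continuously distributed. Slightly above $h_0=2dJ$ the host is saturated. Its magnons have energy $h-h_0+Jq^2/2$, with $q$ measured from the antiferromagnetic vector.

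A strong enough bond binds one magnon by forming a singlet. At large $d$ this state is concentrated on the bond, and a second magnon is not bound. Each such defect is therefore a two-level system. After a staggered rotation of the spins, the defects are hard-core bosons of the Ma–Lee type [17]:

$$H=\sum_xE_xn_x-\sum_{x\ne y}V_{xy}b_x^\dagger b_y ,\qquad V_{xy}>0. \tag{4}$$

We take the distribution of couplings such that the levels $E_x$ have a smooth density $\rho>0$ at $E=0$, per unit volume and energy. The hopping is due to virtual magnons:

$$V(r)\propto\int_0^\infty dt\,e^{-mt}\,(4\pi t)^{-d/2}e^{-r^2/4t}. \tag{5}$$

Here $m=2(h-h_0)/J$. Eliminating the levels above some initial cutoff $\Omega_0$ only shifts $m$. For dilute defects the transition lies at $m\ll1$, which justifies the continuum form. Retardation is negligible, because the energies that matter at distance $r$ are of order $r^{-d}\ll r^{-2}$. Density interactions between defects are quadratic in $V$.

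We make the two usual assumptions of a perturbative renormalization group:

1. Corrections to the flow that vanish with the small parameter change the exponents by vanishing amounts.
2. The critical solution is self-similar, and nearby solutions follow it up to a crossover scale.

### B. Decimation and the small parameter

We lower the cutoff $\Omega=\Omega_0e^{-\Gamma}$ and call the sites with $|E_x|<\Omega$ active. The total staggered raising operator has the form $\sum_xM_xb_x^\dagger$. Eliminating a site $w$ with $|E_w|=\Omega$ in second order gives

$$\delta V_{xy}=\frac{V_{xw}V_{wy}}{\Omega},\qquad \delta M_x=\frac{V_{xw}M_w}{\Omega},\qquad \delta E_x=-\frac{V_{xw}^2}{E_w}. \tag{6}$$

The first two increments are positive for either sign of $E_w$, so amplitudes at zero energy never cancel [11]. The third does not depend on $E_x$, so it preserves the flat density $\rho$.

Equation (6) fails for a strong bond, $V_{xy}\ge\Omega$. Such a pair is solved exactly. Put $E_{x,y}=\bar E\pm\Delta$. As $\bar E$ varies, the ground state changes its particle number twice. At both crossings the squared matrix element of $b_x^\dagger+b_y^\dagger$ is

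$$1+V_{xy}/\sqrt{\Delta^2+V_{xy}^2}.$$

For $|\Delta|\gg V_{xy}$ this reproduces Eq. (6), and for $|\Delta|\lesssim V_{xy}$ it saturates. The pair thus supplies as many zero-energy levels as two separate sites, and its bond stops contributing once $\Omega<V_{xy}$. We remove the bond at that point.

Let $\bar V(r)$ be the mean amplitude and $A=\int\bar V\,d^dr$. The sites eliminated in a step $d\Gamma$ have density $2\rho\Omega\,d\Gamma$. Averaging Eq. (6) gives

$$\delta\bar V=2\rho\,(\bar V*\bar V)\,d\Gamma,\qquad \delta M=2\rho AM\,d\Gamma . \tag{7}$$

In both problems treated below there is a parameter $\epsilon\ll1$ with two properties. First, $2\rho A=\epsilon u$ with $u=O(1)$. Second, $A$ is shared among amplitudes spread over about $1/\epsilon$ $e$-folds below $\Omega$.

Each $e$-fold then carries a part $O(\epsilon A)$. The mean number of active partners of a site with $V\sim\Omega$ is therefore of order $2\rho\Omega\cdot\epsilon A/\Omega=O(\epsilon^2)$. Summing over active partners,

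$$\sum_y V_{xy}/\Omega=\epsilon u,\qquad \sum_y V_{xy}^2/\Omega^2=O(\epsilon^2). \tag{8}$$

The terms kept in Eq. (7) are of relative order $\epsilon$ per unit $\Gamma$. We have dropped three effects, each of higher order.

- **Higher orders of perturbation theory.** These give density interactions, correlated hopping, multiparticle hopping and changes of normalization. Each contains either a repeated bond or additional distinct bonds, and is suppressed by the corresponding sum in Eq. (8).
- **Rearrangement of strong pairs.** It involves a fraction $O(\epsilon^2)$ of the sites per unit $\Gamma$.
- **Correlations between the bonds of one site.** They arise when those bonds share a first step with $V\sim\Omega$, again at a rate $O(\epsilon^2)$. The site then acquires a common factor of order one. Its mean square can be absorbed in $\rho$, and its logarithm is negligible on the scale $1/\epsilon$. The factor does not run away, since a site with a larger factor loses its bonds sooner.

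### C. Flow equation

Put $l=\epsilon\Gamma$ and $\tau=e^l$, and write

$$\Omega=\Omega_0\tau^{-1/\epsilon},\qquad V_{xy}=\Omega_0\theta^{-1/\epsilon}.$$

A bond survives while $\theta>\tau$. The *size* of an eliminated site is the value of $\tau$ at which it was eliminated.

By Eq. (6), $V_{xy}$ is a sum over chains of eliminated sites. Let $f$ be the measure on chains from a given site, each weighted by $2\rho/\epsilon$ times its amplitude. We label a chain by the $\theta$ of the *total* amplitude between its ends. Write $[F]=\int F\,df$, so that $u=[1]$, and let a prime denote $d/dl$. Equation (7), with strong bonds removed, becomes

$$[F]'=[\partial_lF]+\iint F(1\circ2)\,df_1\,df_2-(\text{outflow of }F\text{ at }\theta=\tau), \tag{9}$$

$$\mu'=u\mu,\qquad \mu\equiv M/M_0 . \tag{10}$$

Here $1\circ2$ denotes two chains joined at a site of size $\tau$. The geometry enters only through the value of $\theta$ for the joined chain.

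The total amplitude is at least that of the paths through the joining site, so $\theta\le\theta_1\theta_2/\tau$. For $n=[\ln(\theta/\tau)]$, Eq. (9) then gives

$$n'\le u\,(2n-1). \tag{11}$$

This allows a check. On a tree the path is unique and Eq. (11) is an equality, so the invariant value $n=1/2$ marks the transition. For large branching number $K$ and hopping $V$, one has initially $n=2\rho KV\ln K$. The threshold is therefore $4\rho KV\ln K=1$. This is the exact large-$K$ threshold of the Anderson model [18], which Ref. [11] also finds for hard-core bosons. It includes the factor $e/2$ that is missed when strong bonds are not removed.

### D. Observables

An eliminated site contributes $M^2/\Omega$ to the order parameter susceptibility. Hence $\chi(T)\propto\int\mu^2d\Gamma$, with the integral stopped at $\Omega\sim T$. If $\mu$ stays bounded, $\chi\propto\ln(1/T)$, which is the BG behavior [1].

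In the ordered phase $u$ diverges at a finite scale $l_*$. In the last stage the outflow is negligible, so $u=1/(l_*-l)$ and $\mu/u$ is constant. We stop the flow when $1\ll u\ll1/\epsilon$. Each site then has many weak partners, and mean-field theory applies.

A level in a field $B$ has $\langle b\rangle=B/\sqrt{E^2+4B^2}$. Self-consistency requires $2\rho A\ln(\Omega/B)=1$. The solution is $B=\Omega_*\equiv\Omega(l_*)$, independent of the stopping point. The same equation at finite temperature gives $T_N\simeq1.13\,\Omega_*$.

The order parameter is $MB/A\propto\Omega_*\mu$, with $\mu$ taken at the crossover where $u\sim1$. Define $s$ by $\mu^2\propto\tau^s$ at the QCP. Then

$$\chi(T)\propto T^{-\epsilon s}\ \text{ at the QCP},\qquad \beta/\phi=1-\epsilon s/2 . \tag{12}$$

## III. Close vicinity of QCP at large $d$

### A. Joining rule

A hop with parameter $t$ in Eq. (5) is a Gaussian displacement. At large $d$ its squared length is sharply equal to $2dt$, and different hops are nearly orthogonal. Two sites of a chain are therefore at distance $r^2=2d\,t(x,y)$, where $t(x,y)$ is the sum of the parameters of the hops between them.

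At this distance Eq. (5) is proportional to $t^{-d/2}$, to exponential accuracy in $d$. Thus

$$\epsilon=2/d .$$

In suitable units a single hop has $\theta=t$, and the initial condition is

$$df=a\,e^{-mt}dt,\qquad t>1, \tag{13}$$

with a constant $a>0$.

The total amplitude between two sites of a chain includes paths that skip some of its sites. A path with hops $t_i$ through sites of sizes $\tau_j$ has amplitude $\Omega_0(\prod t_i/\prod\tau_j)^{-d/2}$. We call the ratio in parentheses its *cost*. As $d\to\infty$ the cheapest path dominates.

Sites off the chain do not change this conclusion. Averaging over them multiplies each hop by a factor that stays bounded as $d\to\infty$ at fixed $l$. By Markov's inequality, they raise $\ln V$ by an amount of order $d$ only with vanishing probability. They cannot lower it, since all terms are positive.

Eliminating a chain site $w$ therefore acts on the remaining chain sites as

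$$\theta(x,y)\to\tilde\theta(x,y)=\min\{\theta(x,y),\ \theta(x,w)\theta(w,y)/\tau\}, \tag{14}$$

starting from $\theta(x,y)=t(x,y)$. In a surviving chain, $\theta(w,\cdot)\ge\tau$.

This rule preserves the inequality

$$\theta(x,y)\ge\theta(x,v)+\theta(v,y)\quad\text{for $v$ between $x$ and $y$}, \tag{15}$$

which holds initially as an equality. If $\theta(x,y)$ is unchanged, Eq. (15) persists because its right side can only decrease. A site $w$ beyond $y$ cannot lower $\theta(x,y)$, because $\theta(x,w)\ge\theta(x,y)$ and $\theta(w,y)\ge\tau$. If $w$ lies between $x$ and $v$, then

$$\frac{\theta(x,w)\theta(w,y)}\tau\ge\frac{\theta(x,w)\,\{\theta(w,v)+\theta(v,y)\}}\tau\ge\tilde\theta(x,v)+\tilde\theta(v,y).$$

The other positions of $w$ follow by symmetry.

When two chains are joined, $\theta$ is thus the smaller of $\theta_1\theta_2/\tau$ and a number between $\theta_1+\theta_2$ and $t_1+t_2$. With $Y=\theta-\tau$, we obtain

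$$\theta\le t=t_1+t_2,\qquad \theta\le\theta_1\theta_2/\tau,\qquad Y\ge Y_1+Y_2 . \tag{16}$$

### B. Critical exponents

Equations (9), (13) and (16) do not contain $d$. They also have an exact symmetry. Since $t$ is additive and the joining rule does not involve the weights,

$$df_{m+\delta}=e^{-\delta t}\,df_m\quad\text{at every } l. \tag{17}$$

**Proposition.** There is a unique $m_c$ such that $u$ diverges at finite $l$ for $m<m_c$ and $\mu$ stays bounded for $m>m_c$. At $m=m_c$ the solution exists for all $l$ and satisfies

$$\frac\tau2\le[t]\le[t]_{l=0}\,\mu^2,\qquad \liminf_{\tau\to\infty}\frac{\ln\mu^2}{\ln\tau}\le3 . \tag{18}$$

The proof is in Appendix A.

By Eq. (17), moving a distance $\delta\propto h-h_c$ from the QCP changes only chains with $t\gtrsim1/|\delta|$. Since $t=r^2/2d$, the correlation length is $\xi\propto|\delta|^{-1/2}$. Hence

$$\nu=1/2 .$$

Let $[t]\propto\tau^\lambda$ at the QCP. Equation (18) gives

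$$1\le\lambda\le s\le3 .$$

The crossover occurs when $|\delta|[t]\sim1$, that is, at $\tau_*^\lambda\sim\xi^2$. Using $\Omega_*\propto\tau_*^{-d/2}$, $\chi\propto\tau_*^s\propto\xi^{2-\eta}$ and Eq. (12), we find

$$z=\frac d\lambda,\qquad 2-\eta=\frac{2s}\lambda,\qquad \frac\beta\phi=1-\frac sd . \tag{19}$$

This gives Eq. (3) for every allowed $\lambda$. In particular, $\eta=2-d$ is excluded at large $d$ whether or not $z=d$.

The scaling argument of Appendix B shows that $\lambda=1$. Then

$$z=d,\qquad \phi=\frac d2,\qquad \eta=2-2s,\qquad \beta=\frac{d-s}2,\qquad 1\le s\le3 . \tag{20}$$

The relations $z=d$ and $\phi=\nu d$ of Refs. [1,3] are recovered, and $\nu\ge2/d$ holds. However, $\beta$ is asymptotically twice the value in Eq. (1).

### C. Density of states

The level density $\rho$ is not renormalized at our order, so the specific heat is linear in $T$. Let $\psi_i$ be the matrix element of $S_i^+$ for one low-energy level. Its local spectral weight $\sum_i\psi_i^2$ changes only through the squared amplitudes in Eq. (8). The local DOS is therefore constant too, up to a factor $\omega^{O(\epsilon^2)}$. This confirms the premise of Refs. [3,4].

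What fails is the next step, taken from Ref. [1], which sets the local DOS proportional to $\omega^{(d-2+\eta)/z}$. By Eq. (20) that exponent is close to one.

The local DOS measures $\sum_i\psi_i^2\sim1$. The averaged correlator at distance $\xi$, which defines $\eta$, measures $M^2=(\sum_i|\psi_i|)^2$. Giving both the same scaling dimension amounts to assuming $M^2\sim\xi^d\sum_i\psi_i^2$, as for a mode spread evenly over the correlation volume. This assumption yields exactly Eq. (1).

The actual amplitudes are ratios $V/|E|$, and the number of them exceeding $\psi$ is roughly proportional to $1/\psi$. The second moment is dominated by the largest amplitudes, while every decade contributes to the first. As at Anderson transitions [19], different moments have independent exponents. Here $M^2\propto\xi^{2s}\ll\xi^d$. The same observation invalidates the argument for $\eta\le2-d$.

## IV. Power-law hopping in any dimension

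Consider model (4) on the lattice $\mathbb Z^d$ with $V(r)=g\,r^{-d-\alpha}$ and $\alpha\ll1$. Earlier studies of such hopping [20] concern $d=1$ and did not use this limit.

Put $t=r^\alpha$ and $\epsilon=\alpha/d$. A single hop again has $\theta=t$ to leading order. The initial stage, from the bandwidth down to $\Omega_0\sim g$, lasts only $\Delta l=O(\alpha\ln(1/\alpha))$ near the transition and can be neglected.

Hops with different $t$ now have exponentially different lengths, so a chain spans the length of its longest hop. Every path between its ends must contain a hop of that scale. The rest of the path cannot increase the amplitude, because no bond in it was strong. Hence

$$\theta=\max(\theta_1,\theta_2).$$

Let $P(\Lambda)$ be the weight of chains with $\theta>\Lambda$, so that $u=P(\tau)$. Equation (9) closes:

$$P'=u^2-(u-P)^2,\qquad P\big|_{l=0}=\frac{u_0}\Lambda,\qquad u_0=\frac{2d\rho gS_d}{\alpha^2}, \tag{21}$$

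where $S_d$ is the area of the unit sphere. By Eq. (10), $(\mu^2/P)'=\mu^2$. Therefore

$$P=\frac{\mu^2}{X+\Lambda/u_0},\qquad X=\int_0^l\mu^2dl .$$

Setting $\Lambda=\tau$ and $p=X/(X+\tau/u_0)$, we obtain

$$u'=u\,(u+p-1),\qquad p'=(1-p)(u-p),\qquad p(0)=0 . \tag{22}$$

Both $(p/u)'$ and $-(\ln\{u(1-p)\})'$ equal $1-2p$. The flow thus has the first integral

$$I=p/u+\ln\{u(1-p)\}=\ln u_0 .$$

On the line $u=p$, where $p'=0$, one has $I=1+\ln\{p(1-p)\}\le\ln(e/4)$. Equality holds only at $p=1/2$. There are three cases.

- For $u_0>e/4$ the trajectory never meets this line. It reaches $p=1$ at finite $l$, where $u$ diverges. This is the ordered phase.
- For $u_0<e/4$ it crosses the line at $p<1/2$, and then $u$ decays as $e^{-l}$. This is the BG.
- For $u_0=e/4$ it runs into the fixed point $u=p=1/2$.

The critical coupling is therefore

$$\rho\,g_cS_d=\frac{e\,\alpha^2}{8d}. \tag{23}$$

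The linearization of Eq. (22) at the fixed point is

$$\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$

with eigenvalues $\pm1/\sqrt2$. Hence $\tau_*\propto|g-g_c|^{-\sqrt2}$. We also have $\xi=\tau_*^{1/\alpha}$, $\Omega_*\propto\xi^{-d}$ and $s=2u=1$. To leading order in $\alpha$,

$$\nu=\frac{\sqrt2}\alpha,\qquad z=d,\qquad \phi=\nu d,\qquad \eta=2-\alpha,\qquad \frac\beta\phi=1-\frac{\alpha}{2d}. \tag{24}$$

The susceptibility exponent $\nu(2-\eta)$ tends to $\sqrt2$, not to the mean-field value 1. The DOS is again constant while $\eta\ne2-d$. A constant DOS thus fails to fix $\eta$ even at $d=3$, once the hopping is of long range.

## V. Summary and conclusion

We have found two limits in which the transition to the BG is weakly coupled. Table I compares the results with Ref. [3].

**Table I.** Critical behavior to leading order. In the middle column $1\le s\le3$.

| | Ref. [3], $d>2$ | Model (2), $d\to\infty$ | Power-law hopping, $\alpha\to0$ |
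|---|---|---|---|
| $\nu$ | not determined | $1/2$ | $\sqrt2/\alpha$ |
| $z$ | $d$ | $d$ | $d$ |
| $\phi$ | $\nu d$ | $d/2$ | $\sqrt2\,d/\alpha$ |
| $\eta$ | $2-d$ | $2-2s$ | $2-\alpha$ |
| $\beta/\phi$ | $1/2$ | $1-s/d$ | $1-\alpha/2d$ |
| $\chi(T)$ at the QCP | $T^{-1}$ | $T^{-2s/d}$ | $T^{-\alpha/d}$ |

The predictions $z=d$, $\phi=\nu d$ and a constant DOS hold in both limits. Equation (1) and the inequality $\eta\le2-d$ do not hold in general.

We have only bounded the number $s$. We have also not determined the dimension above which Eq. (1) fails: the leading-order bounds exclude it for $d>6$, but the corrections at such $d$ are unknown. At $d=3$ the data of Ref. [5] give $\beta/\phi=0.56(8)$, so Eq. (1) may remain a good approximation there. Equations (23) and (24) contain no adjustable parameters and could be tested by quantum Monte Carlo simulations.

## Appendix A: Proof of the Proposition

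We apply Eq. (9) to several functions $F$. The outflow is nonnegative for $F\ge0$, and it vanishes if $F=0$ at $\theta=\tau$. Taking $F=1$ gives $u'\le u^2$, so $u\le u(0)\mu$. Thus $u$ can diverge only if $\mu$ does.

**1. Criterion for the glass.** By Eqs. (10) and (11), $(1/2-n)/\mu^2$ is nondecreasing. If $n<1/2$ at some $l$, then $n\ge0$ implies that $\mu$ is bounded.

Suppose instead that $n\ge1/2$ for all $l$. Since $t\ge Y\ge\tau\ln(\theta/\tau)$,

$$[t]\ge[Y]\ge\tau/2 . \tag{A1}$$

Taking $F=t$ gives $[t]'\le2u[t]$, so $[t]\le[t]_{l=0}\,\mu^2$. This is the first part of Eq. (18). It also shows that $\mu$ is unbounded in this case.

**2. Criterion for order.** Let $P(\Lambda)$ be the weight of chains with $\theta>\Lambda$, for $\Lambda>\tau$. Equation (16) implies $\theta\ge\max(\theta_1,\theta_2)$. Using $P\le u$,

$$P'\ge(2u-P)P\ge uP\ge P^2 . \tag{A2}$$

If $P\ln(\Lambda/\tau)>1$ at some $l$, then $P$ diverges before $\tau$ reaches $\Lambda$.

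Conversely, suppose that $u$ diverges at $\tau_*$. Then so does $\mu$. For $\Lambda>\tau_*$, Eq. (A2) gives $P\ge P|_{l=0}\,\mu\to\infty$, so the same inequality is eventually met.

**3. Existence.** The two criteria are strict inequalities at finite $l$, where the solution depends continuously on $m$. They therefore define disjoint open sets of $m$. By Eq. (13), the first holds at $l=0$ for large $m$ and the second for small $m$. Some $m_c$ belongs to neither set. Its solution exists for all $l$ and obeys Eq. (A1) and

$$P(\Lambda)\le1/\ln(\Lambda/\tau). \tag{A3}$$

**4. Upper bound on $\mu$.** Let $Q=[Y^3]$. Since $\partial_lY=-\tau$ and $Y\ge Y_1+Y_2$,

$$Q'\ge-3\tau[Y^2]+2uQ+6[Y][Y^2]\ge2uQ ,$$

where the last step uses Eq. (A1). Hence $Q\ge Q(0)\mu^2$.

For $\Lambda\ge e\tau$, integrate $(\ln P)'\ge2u-P$ from the scale $\tau$ to the scale $\Lambda/e$. By Eq. (A3), the final value of $P$ is at most 1 and $\int P\,dl\le\ln\ln(\Lambda/\tau)$. At the scale $\tau$ we thus have

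$$P(\Lambda)\le\ln(\Lambda/\tau)\,\frac{\mu^2(\tau)}{\mu^2(\Lambda/e)} .$$

Now $Q=3\int_\tau^\infty(\Lambda-\tau)^2P\,d\Lambda$. We use Eq. (A3) for $\Lambda<e\tau$ and the last bound for $\Lambda\ge e\tau$. With a numerical constant $C$,

$$0<Q(0)\le\frac{C\tau^3}{\mu^2(\tau)}+3\int_{e\tau}^\infty\frac{\Lambda^2\ln(\Lambda/\tau)}{\mu^2(\Lambda/e)}\,d\Lambda .$$

If $\mu^2\ge\tau^{3+\zeta}$ for some $\zeta>0$ and all large $\tau$, the right side tends to zero. This contradiction proves the second part of Eq. (18).

**5. Uniqueness.** At $m=m_c+\delta$ with $\delta>0$, Eq. (17) gives

$$n\le e^{-\delta\tau}\,[t]_c/\tau\le e^{-\delta\tau}\,[t]_{c,\,l=0}\,\mu_c^2/\tau ,$$

where the subscript $c$ refers to the critical solution. By step 4, $\mu_c^2\le\tau^4$ along a sequence $\tau\to\infty$. So $n$ falls below $1/2$, and every $m>m_c$ is a glass.

For $m<m_c$, Eq. (17) gives $n\ge n_c\ge1/2$, so the solution is not a glass. It cannot be critical either, since $m_c$ would then be a glass. It is therefore ordered. ∎

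## Appendix B: Dynamical exponent at large $d$

This is a scaling argument, not a proof. It uses the self-similarity assumed in Sec. II A: $u$ is constant, and typical chains have $\theta\sim\tau$ and $t\sim\tau^\lambda$. Suppose that $\lambda>1$.

Consider two typical chains joined at $w$, and a path that bypasses $w$ by a hop from $w_1$ to $w_2$. Its cost is $C_1C_2(a_1+a_2)$. Here $a_i=t(w_i,w)$, and $C_i$ is the cost of the piece between $w_i$ and the outer end, divided by the size of $w_i$. If $w_i$ is the end itself, $C_i=1$.

Since no bond was strong, $C_i\ge1$. Also $C_ia_i\ge\theta_i\ge\tau$, so the cost is at least $\tau(C_1+C_2)$. The bypass can compete with $\theta_1\theta_2/\tau\sim\tau$ only if $C_i=O(1)$ and $a_i=O(\tau)$.

Choose $\tau_1$ with $\tau^{1/\lambda}\ll\tau_1\ll\tau$. In the first chain, let $v$ be the site nearest to $w$ whose size exceeds $\tau_1$. The piece from $v$ to $w$ is a chain of scale $\tau_1$, so $t(v,w)\sim\tau_1^\lambda\gg\tau$ and $\theta(v,w)\sim\tau_1$.

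The site $w_1$ must then lie inside this piece, and $w$ can be reached from it at a cost no greater than $\theta(v,w)$. This gives $\theta_1\lesssim C_1\tau_1\ll\tau$, which is impossible.

For $\lambda>1$, bypasses thus have no effect, and $\theta=\theta_1\theta_2/\tau$. With $\ell=\ln(\theta/\tau)$, Eq. (9) gives

$$n'=u(2n-1),\qquad [\ell^3]'=2u[\ell^3]+3(2n-1)[\ell^2].$$

These derivatives cannot both vanish, contrary to self-similarity. Hence $\lambda=1$ and $z=d$.
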